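\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}

\begin{document}

\title{Between One and Three Halves:\\ The Price of Space Constraints in Data Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{edge coloring with space constraints}, the data migration problem of Hall, Hartline, Karlin, Saia and Wilkes (SODA 2001). The arcs of a directed multigraph are items that must move between $n$ storage devices. The transfers of each round form a matching, and no device may overflow, even if it has only one spare unit of storage. With unlimited storage, the optimal number of rounds is the chromatic index $\chi'$. With limited storage, the best known guarantee has been $\frac32\chi'+O(1)$, and it was open whether the limit costs more than an additive constant. We show that the worst-case ratio is strictly between $1$ and $\frac32$.

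First, we give a randomized polynomial-time algorithm that uses at most $1.496\,\chi'+O(\log n)$ rounds. This beats the ratio $\frac32$ whenever the optimum exceeds a sufficiently large multiple of $\log n$. The algorithm shifts the schedule one round earlier, cycle by cycle, and we prove that the probability of being left behind decays geometrically.

Second, we construct instances with a fixed number of devices and arbitrarily large $\chi'$ that require $(1+c)\chi'$ rounds, for an absolute constant $c>0$. Hence the additive bounds of ordinary multigraph edge coloring fail under space constraints, even asymptotically.
\end{abstract}

\pagebreak
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{section_introduction}

Data migration is the task of moving items between storage devices, from a current layout to a target layout, as quickly as possible. In the basic model all items have unit size, each item goes directly to its destination, and a device takes part in at most one transfer per round. The input is a directed multigraph $D$ with a vertex for each device and an arc for each item.\footnote{Input graphs may have parallel arcs but no loops. The terms \emph{degree}, \emph{matching}, \emph{path}, \emph{cycle} and \emph{triangle} ignore directions unless we say otherwise.}

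Let $n$, $\Delta$ and $\chi'$ be the number of vertices, the maximum degree and the chromatic index of $D$. If storage is unlimited then a schedule is just a proper edge coloring, and the problem is well understood. Shannon~\cite{Shannon} proved that $\chi'\le\frac32\Delta$, which gives a $\frac32$-approximation. Later algorithms use $1.1\chi'+0.8$ colors~\cite{NK} and $(1+\epsilon)\chi'+O(1/\epsilon)$ colors~\cite{SS}. The Goldberg--Seymour theorem~\cite{CJZ} determines $\chi'$ up to one color.

Real devices are often almost full, and then the \emph{order} of the colors matters: a device cannot receive an item before it has room for it. Hall, Hartline, Karlin, Saia and Wilkes~\cite{Hall} (see also the journal version~\cite{Anderson}) introduced this problem as \emph{edge coloring with space constraints}. They assume only that every device has one free unit in the initial layout and one in the target layout, and prove that $6\ceil{\Delta/4}$ rounds suffice. Writing $\OPT$ for the optimal number of rounds, we get
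\[
\chi'\le\OPT\le\tfrac32\chi'+O(1).
\]
This is the analogue of Shannon's theorem. The later progress on edge coloring does not carry over, because exchanging two colors along a path can make a device overflow. Two questions have therefore remained open. \emph{Can the ratio $\frac32$ be improved?} And \emph{is $\OPT$ always $\chi'+O(1)$, or at least $(1+o(1))\chi'$?} To our knowledge, neither side of the display has been improved since 2001. Table~\ref{table_results} in Appendix~\ref{section_related} lists the known bounds.

\medskip
\textbf{We make the following contributions.}
\begin{enumerate}
\item We give an algorithm that finds a schedule with at most $1.496\,\chi'+O(\log n)$ rounds (Theorem~\ref{theorem_upper}). It applies to every instance of the model of~\cite{Hall}, with no forwarding and no additional storage. Because of the additive term, the improvement takes effect only when $\chi'$ is at least a large multiple of $\log n$.

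\item We answer the second question in the negative. There is a fixed directed multigraph such that multiplying all of its arcs yields arbitrarily large instances with $\OPT\ge(1+10^{-12})\chi'$ (Theorem~\ref{theorem_lower}). In particular, no analysis that compares a schedule to $\chi'$ can give an asymptotic approximation scheme.
\end{enumerate}

Both margins are small, and we chose the constants to keep the proofs short. What the theorems establish is that neither $1$ nor $\frac32$ is the right ratio.

\textbf{Organization:} Section~\ref{section_overview} defines the model, explains the ideas and states the theorems. Section~\ref{section_conclusions} lists open questions, and Appendix~\ref{section_related} covers related work. The complete proofs are in Appendix~\ref{section_upper} (the algorithm) and Appendix~\ref{section_lower} (the separation).

\section{Overview of Technique and Results}
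\label{section_overview}

Let $\din(v)$ and $\dout(v)$ denote the in-degree and out-degree of a vertex $v$.

\begin{definition}[Instance, Schedule, Feasible]
\label{definition_instance}
An \emph{instance} is a pair $(D,f)$, where the initial \emph{free space} $f(v)$ of each vertex is an integer that satisfies
\begin{equation}
\label{equation_assumption}
f(v)\ge 1+\max\{0,\din(v)-\dout(v)\}.
\end{equation}
A \emph{schedule} is a sequence of matchings, called \emph{rounds}, that partition the arcs of $D$. The \emph{surplus} of $v$ after a round is the number of items that $v$ has received so far minus the number that it has sent. The schedule is \emph{feasible} if the surplus of every $v$ is always at most $f(v)$. $\OPT$ is the least number of rounds in a feasible schedule.
\end{definition}

To see where the ratio $\frac32$ comes from, suppose that $\din(v)=\dout(v)=\Delta/2$ for all $v$. Then $D$ splits into $\Delta/2$ collections of vertex-disjoint directed cycles, which we call \emph{layers}. If each vertex finishes one layer before it starts the next, its surplus never exceeds $1$. An even cycle takes two rounds and an odd cycle takes three, so three rounds per layer suffice.

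The third round of a layer holds only one arc from each odd cycle. An odd cycle of the \emph{next} layer can place an arc in that round too, if both endpoints are idle. This cycle then finishes one round early, which makes room for the following layer. If the lead spreads to all vertices, we save a round. The following definition describes the process.

\begin{definition}[Shifted Schedule, Late, Stuck]
\label{definition_shift}
Let $F_1,\ldots,F_r$ be arc-disjoint graphs of maximum degree at most $2$ on the same vertices, with one \emph{marked} arc in each odd cycle.\footnote{An odd cycle always has length at least $3$. Loops appear in our auxiliary graphs, but they take no round.} Their \emph{shifted schedule} has the rounds $1,\ldots,3r-1$, and is built for $i=1,\ldots,r$ as follows.

For $i\ge2$, a vertex is \emph{late} for $F_i$ if it has an arc of $F_{i-1}$ in round $3i-3$, and is \emph{early} otherwise. All vertices are late for $F_1$. An odd cycle of $F_i$ is \emph{stuck} if each of its arcs has a late endpoint.
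\begin{enumerate}
\item An odd cycle that is not stuck puts an arc with two early endpoints in round $3i-3$.
\item If $i<r$, a stuck cycle puts its marked arc in round $3i$. If $i=r$, a stuck cycle is \emph{postponed}, that is, none of its arcs is scheduled.
\item The rest of $F_i$ consists of paths and even cycles, and uses rounds $3i-2$ and $3i-1$.
\end{enumerate}
\end{definition}

Every round of the shifted schedule is a matching, and every vertex handles $F_1,\ldots,F_r$ in order. The schedule saves one round, but the postponed cycles must be handled later, at a cost of about three rounds for each postponed cycle through the busiest vertex. So we gain if each vertex lies on a postponed cycle with probability less than $\frac13$.

We mark the arcs at random. A stuck cycle makes only two vertices late, whereas a cycle needs a majority of late vertices to get stuck. Lemma~\ref{lemma_decay} turns this into a contraction: the probability of being stuck shrinks by a factor of $\frac45$ from one layer to the next, however the cycles overlap. The only exception is a triangle whose three vertices also formed a triangle in the previous layer. We order the layers at random, so such a repetition is nearly certain only when three vertices span many more than $\Delta$ arcs. In that case $\chi'$ is well above $\Delta$, and $6\ceil{\Delta/4}$ rounds are already good enough.

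General instances need not split into layers. We use the $4$-regular pieces of~\cite{Hall}, and write each piece as two layers and a matching in such a way that \emph{either} layer can be scheduled together with the matching in three rounds. A coin decides which layer is left for the shifted schedule.

\begin{restatable}[Below Three Halves]{theorem}{theoremUpper}
\label{theorem_upper}
There is a randomized algorithm with expected polynomial running time that finds, for every instance, a feasible schedule with at most $1.496\,\chi'+O(\log n)$ rounds. In particular, it uses at most $1.496\,\OPT+O(\log n)$ rounds.
\end{restatable}

The difficulty in proving a lower bound is that free space is mobile. Sending an item moves a free unit to the sender, so a vertex that needs a large buffer can collect it from others. We must therefore force the \emph{average} vertex to need more than one unit.

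Our tool is a \emph{corridor}, a long directed path of heavy arcs whose vertices have no other arcs. When all of its vertices are busy, a corridor uses one of its two alternating matchings, so it produces a sequence of signs. If the partial sums of these signs have range $s$, then the corridor holds at least $s/2$ free units per vertex. When almost all vertices lie in corridors, the average range can thus be at most $2$.

We place many corridors along an odd cycle, a \emph{ring}. In a nearly optimal schedule, almost every round matches exactly one vertex of the ring to the outside, and this vertex determines the signs of all the corridors. The bound on the ranges then forces almost every arrival at a ring to be adjacent in time to a departure from the same part of the ring, and vice versa. We connect four rings so that a round needs three different adjacent rounds, which is impossible.

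\begin{restatable}[Separation from the Chromatic Index]{theorem}{theoremLower}
\label{theorem_lower}
There are instances $(D_N,f)$ for $N\ge1$, all on the same vertex set and with $f\equiv1$, such that $\chi'(D_N)=\Delta(D_N)=300N$, and $\OPT\ge(1+10^{-12})\chi'(D_N)$ whenever $2000$ divides $N$.
\end{restatable}

\section{Conclusions and Open Questions}
\label{section_conclusions}

Define the \emph{price of space} $\rho$ as the least number such that $\OPT\le(\rho+o(1))\chi'$ for every fixed $n$, as $\chi'\to\infty$. We showed that $1+10^{-12}\le\rho\le1.496$. \emph{What is the value of $\rho$?} We expect both bounds to be far from it. For instance, our algorithm never interleaves two layers at a vertex, although one free unit permits some interleaving.

The additive term comes from random choices that affect the whole graph, namely the order of the pieces and their coins, followed by a union bound over the vertices. \emph{Can $O(\log n)$ be replaced by $O(1)$?}

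The separation uses many parallel arcs, and it uses the fact that there is exactly one spare unit per device. \emph{Do $(1+o(1))\chi'$ rounds suffice for simple graphs, or when every device has a larger constant number of spare units?} Finally, Theorem~\ref{theorem_lower} does not exclude an asymptotic approximation scheme that is based on a stronger lower bound than $\chi'$.

\appendix

\section{Related Work and Results Table}
\label{section_related}

Table~\ref{table_results} compares the bounds with and without space constraints. A \emph{bypass node} is an additional device that stores an item temporarily. Our results use none.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|c|c|l|}
\hline
Reference & Space constraints & Rounds & Notes\\
\hline\hline
\cite{Shannon} & no & $\floor{3\Delta/2}$ & \\
\cite{NK} & no & $1.1\chi'+0.8$ & \\
\cite{SS} & no & $(1+\epsilon)\chi'+O(1/\epsilon)$ & \\
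\hline
\cite{Hall,Anderson} & yes & $4\ceil{\Delta/4}$ & Up to $n/3$ bypass nodes.\\
\cite{Hall,Anderson} & yes & $6\ceil{\Delta/4}$ & \\
\textbf{New}, Thm.~\ref{theorem_upper} & yes & $1.496\chi'+O(\log n)$ & Randomized.\\
\hline\hline
\textbf{New}, Thm.~\ref{theorem_lower} & yes & $\ge(1+10^{-12})\chi'$ & Lower bound, fixed $n$.\\
\hline
\end{tabular}
\caption{\small Bounds on the number of rounds for multigraphs.}
\label{table_results}
\end{table}

The view of file transfers as edge coloring goes back at least to Coffman, Garey, Johnson and LaPaugh~\cite{Coffman}. Other work changes the model or the objective, and does not impose the constraints of Definition~\ref{definition_instance}. Sanders and Solis-Oba~\cite{Helpers} study forwarding. Khuller, Kim and Wan~\cite{KKW} and Khuller, Kim and Malekian~\cite{KKM} allow an item to be copied to several destinations. Mestre~\cite{Mestre} and Rohwedder and Schnaars~\cite{RS} minimize sums of completion times.

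\section{Analysis of the Algorithm (Formal Section)}
\label{section_upper}

We first decompose the instance, then analyze the shifted schedule, and finally prove Theorem~\ref{theorem_upper}. Throughout, $p=\ceil{\Delta/4}$.

\subsection{Pieces and Layers}

Padding with loops, cutting the graph into $4$-regular pieces, and halving each piece are ideas of Hall et al.~\cite{Hall}. We need a version in which the two halves are interchangeable, so we give full proofs. All the constructions take polynomial time.

\begin{definition}[Ends, Senders, Receivers]
An arc has an \emph{out-end} at its tail and an \emph{in-end} at its head. Degrees count ends, so a loop contributes $2$. A loop takes no round and does not change any surplus. A vertex of a graph $G$ is a \emph{receiver} if $\din_G(v)>\dout_G(v)$, and a \emph{sender} otherwise.
\end{definition}

\begin{lemma}[Pieces]
\label{lemma_pieces}
Given $(D,f)$, we can construct a graph $G\supseteq D$ on $2n$ vertices, possibly with loops, and partition it into $p$ spanning $4$-regular subgraphs, called \emph{pieces}, such that:
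\begin{enumerate}
\item Let $g(v)=1+\max\{0,\din_G(v)-\dout_G(v)\}$. Every feasible schedule of $(G,g)$ restricts to a feasible schedule of $(D,f)$.
\item In each piece, every sender of $G$ has at least two out-ends, and every receiver of $G$ has at least two in-ends.
\item If three vertices form a triangle in $G$, then they span as many non-loop arcs as some three vertices of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $D$ and a disjoint copy of it with all arcs reversed, and let $v'$ be the copy of $v$. If $v$ has odd degree, add the arc $v'\to v$ when $\dout_D(v)>\din_D(v)$, and the arc $v\to v'$ otherwise. All degrees are now even and at most $4p$. Add loops until they equal $4p$, and call the result $G$. The arcs between the two copies form a matching, so they lie in no triangle. This proves (3).

For (1), if we added $v\to v'$ then $g(v)=\din_D(v)-\dout_D(v)\le f(v)-1$, and deleting this arc raises the surplus of $v$ by at most $1$. In every other case $g(v)\le f(v)$, and deleting the added arcs does not raise the surplus.

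For (2), split every vertex into two nodes with $2p$ ends each. The first node of a sender gets only out-ends, and the first node of a receiver gets only in-ends. By Petersen's theorem~\cite{Petersen}, a $2p$-regular multigraph, with loops allowed, is a union of $p$ edge-disjoint spanning $2$-regular subgraphs. Merging the nodes back turns these subgraphs into the pieces.
\end{proof}

\begin{lemma}[Layers and Couples]
\label{lemma_layers}
Every piece $H$ has a partition into two \emph{layers} $A,B$ and a set $X$ of vertex-disjoint arcs, such that:
\begin{enumerate}
\item The head of an arc of $X$ has degree $1$ in $A$, and its tail has degree $1$ in $B$. All other degrees in $A$ and in $B$ are $2$.
\item Split the four ends of each vertex into two \emph{couples}. The first consists of its ends in $A$ and its in-end in $X$, if any. The second consists of its ends in $B$ and its out-end in $X$, if any. Then no couple of a sender has two in-ends, and no couple of a receiver has two out-ends.
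\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{tight} if it has two in-ends and two out-ends in $H$. Split each tight vertex into a node with its in-ends and a node with its out-ends. All degrees remain even, so every component has a closed Euler trail, ignoring directions. Call a component \emph{odd} if it has an odd number of arcs.

\textbf{Choosing $X$.} We take one arc from each odd component. A vertex of $H$ meets at most two components, and it meets only one if it has a loop or is not tight. If an odd component has a loop, we take that loop.

Consider an odd component with no loop. It has a vertex $z$ that is not tight, since otherwise it would be a cycle that alternates between the two kinds of nodes, and so would be even. The vertex $z$ has at least two distinct neighbors in $H$, since otherwise its component would consist of four parallel arcs. Fix one such $z$ in each of these components. Every vertex is a neighbor of at most two of the fixed vertices, so by Hall's marriage theorem they have distinct neighbors as representatives. We take an arc between each fixed vertex and its representative. Fixed vertices and vertices with loops meet only one component, so all the arcs that we took are vertex-disjoint.

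\textbf{Choosing $A$ and $B$.} In an even component, assign the arcs of the Euler trail alternately to $A$ and $B$. In an odd component, deleting the arc $x\in X$ leaves a trail of even length from the head of $x$ to its tail. Assign its arcs alternately, starting with $B$ and hence ending with $A$. Each passage of a trail through a vertex contributes one end to each layer, which gives (1).

A tight vertex gets one in-end and one out-end in each couple. Indeed, one of its in-ends is in $B$ and the other is in $A\cup X$, while one of its out-ends is in $A$ and the other is in $X\cup B$. By Lemma~\ref{lemma_pieces}(2), a sender that is not tight has at most one in-end in $H$, and a receiver that is not tight has at most one out-end. This gives (2).
\end{proof}

\begin{lemma}[Three Rounds]
\label{lemma_three}
Apart from loops, each of $A\cup X$ and $X\cup B$ is a union of three matchings.
\end{lemma}

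\begin{proof}
Delete the loops. We prove the claim for any union of a graph $Y$ of maximum degree at most $2$ and a matching $X$ with the following property: if an arc of $X$ has an endpoint on an odd cycle of $Y$, then its other endpoint is an end of a path component of $Y$. By Lemma~\ref{lemma_layers}(1), this holds for $Y=A$ and for $Y=B$.

We use induction on the number of odd cycles of $Y$. If there are none, $Y$ is a union of two matchings. Otherwise let $C$ be an odd cycle. If $v\in C$ is covered by $X$, let $P_v$ be the path component that its arc of $X$ leads to. A path has at most two ends and $X$ is a matching, so no three vertices of $C$ lead to the same path. Hence $C$ has an arc $uv$ such that $P_u$ and $P_v$ are distinct or are not both defined.

Move $uv$ from $Y$ to $X$, and move the old arcs of $X$ at $u$ and $v$, if any, to $Y$. This turns $C$ and the attached paths into a single path, and $X$ remains a matching. The other arcs of $X$ keep the $Y$-degrees of their endpoints, and $uv$ touches no odd cycle. So the property still holds, with one odd cycle fewer.
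\end{proof}

To \emph{cut} a piece means to divide it into a first and a second \emph{part}, either as $(A\cup X,\,B)$ or as $(A,\,X\cup B)$. The part that is a single layer is \emph{light}, and the other is \emph{heavy}.

\begin{lemma}[No Overflow]
\label{lemma_space}
Cut every piece, and list the $2p$ parts so that the first part of each piece precedes its second part. Postpone any set of cycles of the light parts. Schedule all other arcs so that each vertex handles the parts in the listed order. Then the surplus of each vertex $v$ never exceeds $g(v)$. Moreover, the postponed arcs and the free space that remains at the end satisfy~\eqref{equation_assumption}.
\end{lemma}

\begin{proof}
Fix $v$. We regard both ends of a loop as done at the moment when $v$ starts the part that contains it. A couple with one end of each kind is \emph{open} when its in-end is done and its out-end is not.

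A couple that is divided between two parts is never open. If it is a first couple, its later end is an in-end of $X$, and if it is a second couple, its earlier end is an out-end of $X$. The two ends of $v$ on a postponed cycle form a couple, which is not started at all. Each part contains at most one whole couple of $v$. So at most one couple of $v$ is open at any time.

The surplus of $v$ is therefore at most $1+2c$, where $c$ is the number of its couples with two in-ends. By Lemma~\ref{lemma_layers}(2), $c=0$ for a sender and $2c=\din_G(v)-\dout_G(v)$ for a receiver. In both cases $1+2c=g(v)$.

At the end, every couple is either done or postponed. A sender then has free space at least $1$, and its postponed in-degree is at most its postponed out-degree. A receiver has free space $1+2c'$, where $c'$ counts its postponed couples with two in-ends, and its postponed in-degree exceeds its postponed out-degree by $2c'$. So~\eqref{equation_assumption} holds.
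\end{proof}

Giving three rounds to every part and postponing nothing recovers the known bound.

\begin{theorem}[Hall et al.~\cite{Hall}]
\label{theorem_hall}
For every instance, a feasible schedule with at most $6\ceil{\Delta/4}$ rounds can be found in polynomial time.
\end{theorem}

\subsection{Bounding the Probability of Being Stuck}

Consider the shifted schedule of $F_1,\ldots,F_r$. A cycle of $F_i$ is a \emph{repeat} if it is a triangle and $F_{i-1}$ has a triangle on the same three vertices. A vertex is \emph{exposed} for $F_i$ if it lies on a stuck cycle of $F_{i-1}$, which we call its \emph{source}. For $i\ge2$, only exposed vertices can be late.

\begin{lemma}[One Step]
\label{lemma_decay}
Let $i\ge2$. Fix $F_{i-1}$, $F_i$ and the set of stuck cycles of $F_{i-1}$, and let these cycles mark uniformly random arcs, independently. If an odd cycle $C$ of $F_i$ is not a repeat and has $a$ exposed vertices, then
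\[
\Pr[C\text{ is stuck}]\le\frac45\cdot\frac{a}{|C|}.
\]
\end{lemma}

\begin{proof}
In a single source, a given vertex is late with probability at most $\frac23$, two given vertices are both late with probability at most $\frac13$, and three are never all late. By independence, any $j$ given vertices are all late with probability at most $(\frac23)^j$.

\textbf{Case 1: $a<|C|$.} Let $j=|C|-a$. If two unexposed vertices are adjacent on $C$, then $C$ is not stuck. Otherwise they form an independent set in an odd cycle, so they have at least $j+1$ neighbors on $C$. All of these must be late for $C$ to be stuck, which has probability at most $(\frac23)^{j+1}$. Also $a\ge j+1$, so $\frac{a}{|C|}\ge\frac{j+1}{2j+1}$. For $j=1$ the claim follows from $\frac49\le\frac45\cdot\frac23$, and for $j\ge2$ it follows from $\frac8{27}\le\frac45\cdot\frac12$.

\textbf{Case 2: $a=|C|$.} Call an arc of $C$ \emph{free} if both of its endpoints are early. We show that a free arc exists with probability at least $\frac15$.

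Suppose that some $u\in C$ has a source of length $s\ge5$, and let $uv$ be an arc of $C$. If $v$ has a different source, then $uv$ is free with probability at least $\frac35\cdot\frac13=\frac15$. If $v$ has the same source, then at most four of its arcs touch $u$ or $v$, so the probability is at least $\frac{s-4}{s}\ge\frac15$.

So assume that all the sources are triangles. Each has exactly one early vertex, chosen uniformly. Suppose that a source $K$ has at least two vertices on $C$. Since $C$ is not a repeat, it has a vertex outside $K$. Walk from that vertex along $C$, in both directions, until first reaching $K$. The last arcs of the two walks reach $K$ at distinct vertices. Each of these arcs is free with probability $\frac19$, and they cannot both be free. This gives probability $\frac29>\frac15$.

Finally, if all the sources are distinct, take three arcs of $C$. Each is free with probability $\frac19$, and any two are both free with probability at most $\frac1{27}$. So one of them is free with probability at least $\frac39-\frac3{27}=\frac29$.
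\end{proof}

\subsection{The Approximation Guarantee}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An instance $(D,f)$.}
\KwOut{A feasible schedule.}
\If{$p<20000$, or some three vertices of $D$ span more than $1.003\Delta$ arcs}{
Return the schedule of Theorem~\ref{theorem_hall}.\;
}
Construct $G$, its pieces and their layers (Lemmas~\ref{lemma_pieces} and~\ref{lemma_layers}).\;
Cut each piece in one of the two ways, by an independent fair coin. Mark a uniformly random arc in each odd cycle of each layer, independently.\;
Order the pieces uniformly at random. Divide the first $35k$ of them into $k=\floor{p/35}$ \emph{groups} of $r=35$ consecutive pieces.\;
\textbf{Phase 1:} Schedule the heavy first parts, in three rounds each.\;
\textbf{Phase 2:} For each group, run the shifted schedule of its light parts. Then schedule the light parts of the ungrouped pieces, in three rounds each.\;
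\textbf{Phase 3:} Schedule the heavy second parts, in three rounds each.\;
\textbf{Phase 4:} Schedule the union of the postponed cycles by Theorem~\ref{theorem_hall}.\;
Return the restriction of the schedule to $D$.\;
\caption{One attempt of the algorithm of Theorem~\ref{theorem_upper}.}
\label{algorithm_main}
\end{algorithm}

Algorithm~\ref{algorithm_main} always returns a feasible schedule, by Lemmas~\ref{lemma_pieces}, \ref{lemma_three} and~\ref{lemma_space}. It remains to bound the number of rounds.

\begin{lemma}[Few Postponed Cycles]
\label{lemma_postponed}
Suppose that Algorithm~\ref{algorithm_main} does not return at its first test. For every group and every vertex $v$, the probability that $v$ lies on a postponed cycle of this group is at most $\frac1{10}$.
\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_r$ be the light parts of the group, and let $\mathcal F_i$ record the pieces and the coins in positions $i,\ldots,r$ of the group. We prove by induction that, for every value of $\mathcal F_i$ and every odd cycle $C$ of $F_i$,
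\begin{equation}
\label{equation_induction}
\Pr[C\text{ is stuck}\mid\mathcal F_i]\le\mu^{i-1},\qquad\text{where }\mu=0.934.
\end{equation}
This is trivial for $i=1$. Let $i\ge2$, and condition first on $\mathcal F_{i-1}$. By induction, each vertex is exposed for $F_i$ with probability at most $\mu^{i-2}$. The set of stuck cycles of $F_{i-1}$ does not depend on the marks in $F_{i-1}$. So if $C$ is not a repeat, Lemma~\ref{lemma_decay} and linearity of expectation show that $C$ is stuck with probability at most $\frac45\mu^{i-2}$. A repeat can be stuck only if the earlier triangle is stuck, which has probability at most $\mu^{i-2}$.

Now condition only on $\mathcal F_i$, and suppose that $C$ is a triangle. By Lemma~\ref{lemma_pieces}(3), its vertices span at most $1.003\Delta\le4.012p$ non-loop arcs. The $2p$ layers are arc-disjoint, so at most $4.012p/3$ of them contain a triangle on these vertices. The layer $F_{i-1}$ is uniform among at least $2(p-35)$ layers. Since $p\ge20000$, the probability that $C$ is a repeat is at most
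\[
\frac{4.012\,p}{6(p-35)}\le0.67.
\]
A longer cycle is never a repeat. As $0.67+0.33\cdot\frac45=\mu$, we obtain~\eqref{equation_induction}.

The vertex $v$ lies on at most one cycle of $F_r$, and $\mu^{34}<\frac1{10}$.
\end{proof}

\theoremUpper*

\begin{proof}
\textbf{The first test.} If $p<20000$, Theorem~\ref{theorem_hall} gives $O(1)$ rounds. If three vertices span more than $1.003\Delta$ arcs, then $\chi'>1.003\Delta$, because these arcs are pairwise adjacent. Theorem~\ref{theorem_hall} then gives at most $\frac32\Delta+5\le1.496\chi'+5$ rounds. From now on, assume that neither case occurs.

\textbf{Concentration.} Let $Z_v$ be the number of groups in which $v$ lies on a postponed cycle. By Lemma~\ref{lemma_postponed}, $\mathbb E[Z_v]\le k/10$. We use the bounded differences inequality~\cite{McDiarmid}: if $Z$ is a function of independent variables, and changing the $j$-th variable changes $Z$ by at most $c_j$, then $\Pr[Z\ge\mathbb E[Z]+t]\le\exp(-2t^2/\sum_jc_j^2)$.

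Treat the coin and the marks of each piece as one variable. It affects at most one group. Generate the order as the product of transpositions $(1\;j_1)(2\;j_2)\cdots(p\;j_p)$, where the $j_i$ are independent and $j_i$ is uniform in $\{i,\ldots,p\}$. Changing one $j_i$ changes this permutation in at most three positions, so it affects at most three groups. Hence $\sum_jc_j^2\le10p$. Let $t=\sqrt{5p\ln(4n)}$. Then $\Pr[Z_v\ge k/10+t]\le\frac1{4n}$, so with probability at least $\frac12$ all $2n$ vertices have $Z_v\le k/10+t$. We repeat the algorithm until this happens, which takes at most two attempts in expectation.

\textbf{Counting rounds.} Phases 1--3 take $6p-k$ rounds, since each group saves one round. The postponed graph has maximum degree at most $2(k/10+t)$, so Phase~4 takes at most $3(k/10+t)+6$ rounds. Using $k\ge p/35-1$ and $p\le(\Delta+3)/4$, the total is at most
\[
6p-0.7k+3t+6\;\le\;5.98p+3t+7\;\le\;1.495\Delta+3t+12.
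\]
Finally, $3t=O(\sqrt{\Delta\log n})$ is at most $0.001\Delta+O(\log n)$, and $\Delta\le\chi'\le\OPT$.
\end{proof}

\section{Lower Bound: Separation from the Chromatic Index (Formal Section)}
\label{section_lower}

We construct the instances, show that a feasible schedule cannot be fully efficient for many consecutive rounds, and deduce Theorem~\ref{theorem_lower}.

\subsection{The Construction}

\begin{definition}[Ring, Gate, Corridor]
Let $\ell=1205$. A \emph{ring} is a directed cycle of odd length $L=150(2\ell+2)+1$ whose vertices are, in order,
\[
x_1,\,y_1,\,K_1,\quad x_2,\,y_2,\,K_2,\quad\ldots,\quad x_{150},\,y_{150},\,K_{150},\quad o.
\]
Each $K_j$ is a sequence of $2\ell$ vertices, called \emph{corridor} $j$, and $o$ is a single vertex. The pair $(x_i,y_i)$ is \emph{gate} $i$. The arcs $x_i\to y_i$ have multiplicity $149$, and all other arcs of the ring have multiplicity $150$.
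\end{definition}

Take four disjoint rings $P,Q,R,S$, and divide their gates into \emph{sectors}. In each of $P$, $Q$ and $R$, gates $1,\ldots,100$ form the \emph{triangle sector}, and gates $101,\ldots,150$ form the \emph{hub sector}. The ring $S$ has three sectors of $50$ consecutive gates, one assigned to each of $P,Q,R$.

We arrange all the gates in four cyclic sequences, called \emph{tours}. Writing $P_i$ for gate $i$ of $P$, and so on, the \emph{triangle tour} is
\[
P_1,Q_1,R_1,\;P_2,Q_2,R_2,\;\ldots,\;P_{100},Q_{100},R_{100}.
\]
Each of $P,Q,R$ also has a \emph{hub tour}, which alternates between the gates of its hub sector and the gates of its sector in $S$. For every two consecutive gates of a tour, add an arc, called a \emph{link}, from the $x$-vertex of the first to the $y$-vertex of the second. Thus each gate has one incoming and one outgoing link, and every two rings are joined by exactly $100$ links.

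Let $D_N$ be this graph with all multiplicities multiplied by $N$. We treat the $N$ copies of a link as one link that is used $N$ times. Every vertex has in-degree and out-degree $150N$, so $f\equiv1$ satisfies~\eqref{equation_assumption}. The number of vertices is
\begin{equation}
\label{equation_n}
n=4L=1200\ell+1204=1447204<1201\ell.
\end{equation}

\begin{observation}[Chromatic Index]
\label{observation_index}
$\chi'(D_N)=\Delta(D_N)=300N$.
\end{observation}

\begin{proof}
It suffices to partition $D_1$ into $300$ perfect matchings. Partition the $600$ links into $300$ pairs, each of which touches all four rings. For a vertex $z$ of a ring, let $M_z$ be the unique perfect matching of the ring minus $z$, up to parallel arcs. Extend each pair of links by the matchings $M_z$ of its four endpoints. Each $x_i$ and each $y_i$ serves as $z$ exactly once. Together, $M_{x_i}$ and $M_{y_i}$ use every arc of the ring once, except for $x_i\to y_i$, which they do not use. The totals are therefore the prescribed multiplicities.
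\end{proof}

\subsection{No Long Run of Perfect Rounds}

A round is \emph{perfect} if it is a perfect matching with exactly one link at each ring. Let $W=600000$.

\begin{lemma}[Imperfect Rounds Are Frequent]
\label{lemma_window}
No feasible schedule of $D_N$ with $f\equiv1$ has $W$ consecutive perfect rounds.
\end{lemma}

\begin{proof}
Suppose that there are such rounds, and number them $1,\ldots,W$.

\textbf{Signs.} Fix a ring. Define the \emph{sign} $\sigma_j(t)$ of corridor $j$ in round $t$ to be $+1$ if its first vertex sends, and $-1$ if it receives. The vertices of a corridor alternately send and receive. Suppose that round $t$ uses a link at gate $i$, and let $\varepsilon=+1$ if the link is incoming and $\varepsilon=-1$ if it is outgoing. If $z$ is the endpoint of the link in this ring, then the ring uses $M_z$. So another vertex sends exactly when its directed distance from $z$ along the ring is odd. Number the vertices of the ring from $x_1$, starting at $0$. The $x$-vertices and the first vertices of the corridors have even positions, the $y$-vertices have odd positions, and $L$ is odd. Hence
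\begin{equation}
\label{equation_sign}
\sigma_j(t)=\begin{cases}\phantom{-}\varepsilon&\text{if }j\ge i,\\-\varepsilon&\text{if }j<i.\end{cases}
\end{equation}
Let $h_j(t)=\sigma_j(1)+\cdots+\sigma_j(t)$ for $0\le t\le W$. The \emph{swing} of corridor $j$ is $s_j=\max_th_j(t)-\min_th_j(t)\ge1$.

\textbf{The total swing is at most $1200$.} Divide corridor $j$ into $\ell$ pairs of consecutive vertices. Let $\alpha$ and $\beta$ be the free spaces of the first and second vertex of a pair just before round $1$. After round $t$ they are $\alpha+h_j(t)$ and $\beta-h_j(t)$. Both stay nonnegative, so $\alpha+\beta\ge s_j$. Transfers preserve the total free space, which is $n$. By~\eqref{equation_n}, and since swings are integers, the swings of the $600$ corridors of the four rings sum to at most $1200$.

\textbf{Each link is used between $800$ and $3200$ times.} Here we count uses in rounds $1,\ldots,W$. Set $\sigma_0=-\sigma_{150}$ and $h_0=-h_{150}$, in agreement with~\eqref{equation_sign}. Then $\sigma_i(t)-\sigma_{i-1}(t)$ is $2\varepsilon$ if round $t$ uses gate $i$, and is $0$ otherwise. So the use counts of the two links at gate $i$ differ by $|h_i(W)-h_{i-1}(W)|/2$. Summed over all gates of all rings, these differences are at most the total swing.

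For each tour, take the smallest interval that contains the counts of its links. The lengths of these four intervals sum to at most $1200$. A perfect round uses a link from $P$ to $Q$ if and only if it uses a link between $R$ and $S$, and there are $100$ links of each kind. So the two kinds have the same average count, and the interval of the triangle tour meets the interval of the hub tour of $R$. The same holds for the other two hub tours. Hence any two counts differ by at most $1200$, and their average is $2W/600=2000$.

\textbf{At most four corridors have swing greater than $2$.} A corridor has swing $1$ only if its signs alternate. If corridors $j<j'$ of one ring both alternate, then $\sigma_j(t)\sigma_{j'}(t)$ is constant. But by~\eqref{equation_sign}, this product is $+1$ when gate $j$ is used and $-1$ when gate $j'$ is used, and both gates are used. So at most one corridor in each ring has swing $1$. Since the average swing is at most $2$, at most four corridors in total have swing at least $3$. Call all the others \emph{calm}.

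Say that corridor $j$ \emph{persists at time $t$} if $\sigma_j(t)=\sigma_j(t+1)$. In that case $h_j(t-1),h_j(t),h_j(t+1)$ are three consecutive integers. If the corridor is calm, then $h_j(t)$ must be the middle value of its range. As $h_j(t)\equiv t\pmod2$, \emph{all the times at which a calm corridor persists have the same parity}.

\textbf{Each sector has at most $15$ bad gates.} Suppose that round $t$, where $1<t<W$, uses gate $i$ of a sector whose gates are $a,\ldots,b$. The round is \emph{paired} at this ring if round $t-1$ or round $t+1$ uses a link of the opposite direction (incoming versus outgoing) at a gate of the same sector. If it is not paired, we call gate $i$ \emph{bad}.

Consider such an unpaired round. Call the corridors $j$ with $a\le j<i$ the \emph{left side} of $i$, and those with $i\le j<b$ its \emph{right side}. Let $i'$ be the gate of this ring that is used by one of the two adjacent rounds. By~\eqref{equation_sign}, the two rounds have equal signs on an entire side:
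\begin{enumerate}
\item If their links have the same direction, the signs agree on the left side when $i'\ge i$, and on the right side when $i'\le i$.
\item If their links have opposite directions, then $i'$ is outside the sector. The signs agree on the left side when $i'<a$, and on the right side when $i'>b$.
\end{enumerate}
So one whole side persists at time $t-1$, and one whole side persists at time $t$.

Now let $a+5\le i\le b-5$. Each side has at least five corridors, so it contains a calm one. Hence the same side cannot persist at both times. It follows that the calm corridors on the left side persist at times of one parity, and those on the right side at times of the other parity.

Suppose that $i$ and $i^*$ are both bad gates in $[a+5,b-5]$, with $i^*\ge i+5$. Choose calm corridors $j\in[a,i)$ and $j^*\in[i,i^*)$. They lie on different sides of $i$, so their parities differ. They also both lie on the left side of $i^*$, so their parities agree, a contradiction. Thus at most $5$ gates in $[a+5,b-5]$ are bad, and the sector has only $10$ other gates.

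\textbf{A round with three neighbors.} The six sectors of $P,Q,R$ contain at most $90$ bad gates, which are incident to at most $180$ links. At most $180\cdot3200=576000<W-2$ rounds use one of these links. So some round $t$ with $1<t<W$ is paired at each of $P$, $Q$ and $R$.

This round uses one link of the triangle tour and one link of a hub tour. The three cases are symmetric, so suppose that it uses a link from $P$ to $Q$ and a link between $R$ and $S$. Since it is paired at $P$, an adjacent round uses a link from $R$ to $P$. Since it is paired at $Q$, an adjacent round uses a link from $Q$ to $R$. Since it is paired at $R$, an adjacent round uses a link between $R$ and $S$. These are three different links at the ring $R$, and a perfect round uses only one such link. But $t$ has only two adjacent rounds, a contradiction.
\end{proof}

\theoremLower*

\begin{proof}
Observation~\ref{observation_index} gives $\chi'=\Delta=300N$. Consider a feasible schedule with $T\ge\Delta$ rounds.

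The graph has $\Delta n/2$ arcs, and a round has at most $n/2$. So at most $(T-\Delta)n/2$ rounds are not perfect matchings. Similarly, each ring has $\Delta(L-1)/2$ arcs, and a round has at most $(L-1)/2$ of them. So at most $4(T-\Delta)(L-1)/2\le(T-\Delta)n/2$ rounds have fewer than $(L-1)/2$ arcs in some ring. Every other round is perfect. Hence at most $n(T-\Delta)$ rounds are not perfect.

If $2000$ divides $N$, then $W$ divides $\Delta$. By Lemma~\ref{lemma_window}, at least $\Delta/W$ of the first $\Delta$ rounds are not perfect. Therefore $T-\Delta\ge\Delta/(nW)$, and $nW=1447204\cdot600000<10^{12}$.
\end{proof}

\end{document}
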